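\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{nproblem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{nfact}{Fact}

\begin{document}

\begin{abstract}
In \cite{saxce}, dense Borel subgroups of a connected simple Lie group were shown to have either zero or full Hausdorff dimension. Under CH this fails for arbitrary subgroups. We show that it is consistent with ZFC that the dichotomy holds for all dense subgroups of all connected simple Lie groups. In the same model, an explicit metrizable profinite group has no subgroup of dimension in $(2/3,1)$, although under CH it has subgroups of each of these dimensions. Both statements are therefore independent of ZFC.
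\end{abstract}

\title{On a Dimension Version of the Haar Measure Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Haar Measure Problem asks, in an infinite compact group, for a subgroup which is too large to be null and too small to be open. It was reduced to metrizable profinite groups in \cite{hhm}, and solved under additional set-theoretic hypotheses in \cite{bm} and \cite{pst}. The hypothesis of \cite{pst} follows from CH, and Paolini and Shelah \cite{ps} showed that it can fail. This excludes one method of constructing such subgroups, but not the subgroups themselves. Here we measure size by Hausdorff measures instead of Haar measure, and we exclude the subgroups themselves.

\begin{nproblem}
Does a given compact group, or Lie group, have a dense subgroup whose Hausdorff dimension is neither zero nor full?
\end{nproblem}

Erd\H{o}s and Volkmann \cite{ev} found Borel subgroups of $\mathbb{R}$ of every dimension in $[0,1]$. Borel subrings, on the other hand, have dimension $0$ or $1$ \cite{em,bourgain}. Simple Lie groups behave like rings in this respect, as was proved first for $\mathrm{SU}(2)$ and then in general:

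\begin{nfact}[\cite{ls,saxce}]
A dense Borel subgroup of a connected simple real Lie group $G$ has Hausdorff dimension $0$ or $\dim G$.
\end{nfact}

Under CH, measurability cannot be dropped. Completing a construction of Davies, Mauldin \cite{mauldin} obtained from CH subfields of $\mathbb{R}$ of every dimension, and these yield dense subgroups of intermediate dimension. We prove that no construction of such subgroups can be carried out in ZFC.

\begin{maintheorem}
Let $G_*$ be the metrizable profinite group of Definition \ref{def_group}. It is consistent with ZFC that both of the following hold:
\begin{enumerate}[(1)]
\item if $G$ is a connected simple real Lie group, then every dense subgroup of $G$ has Hausdorff dimension $0$ or $\dim G$;
\item no subgroup of $G_*$ has Hausdorff dimension in $(2/3,1)$.
\end{enumerate}
Under CH, (1) fails for every such $G$, and $G_*$ has subgroups of every dimension in $(2/3,1)$.
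\end{maintheorem}

For instance, ZFC does not decide whether $\mathrm{SO}(3)$ has a subgroup of dimension strictly between $1$ and $3$. The constant $2/3$ in (2) is attained by a closed subgroup, the upper triangular one. We claim no novelty for the failure of (1) under CH (cf. \cite{ls,mauldin}).

The proof uses two notions of smallness. A set is \emph{thin} if it has a small cover at all scales, and \emph{narrow} if it has a much smaller cover which catches each point at infinitely many scales. In Sections \ref{sec_words} and \ref{sec_thin} we prove in ZFC that, in a subgroup of a forbidden dimension, thin sets are narrow. In Sections \ref{sec_forcing} and \ref{sec_solution} we construct a model in which every set of positive dimension has a thin subset which is not narrow.

Several ideas are borrowed. As in \cite{ps}, a problem on group words is reduced to one on slaloms. The analytic input is the flattening lemma, which goes back to \cite{bg}. Lemma \ref{word} adapts to group words the algebraic construction of graphs without large complete bipartite subgraphs in \cite{bbk}, and uses the principle that convolution improves singularities (cf. \cite{gh}). Lemma \ref{mixing} is a quasirandomness estimate in the spirit of \cite{gowers}. Our forcing is a tree creature forcing in the sense of \cite{rs}, with a covering norm of the kind used in \cite{ckm}.

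\section{Preliminaries}

\begin{convention}
\begin{enumerate}[(1)]
\item We identify $n<\omega$ with $\{0,\dots,n-1\}$. ``Almost all'' means all but finitely many, and $\leq^*$ is eventual domination.
\item We write $\dim$ for Hausdorff dimension, and $\limsup Z_j$ for the set of points lying in infinitely many $Z_j$. If the $Z_j$ are covered by balls whose radii $r$ satisfy $\sum r^t<\infty$ (summing over all $j$), then $\dim\limsup Z_j\leq t$.
\item A \emph{slalom} is a sequence $L=(L(k):k<\omega)$ of finite sets. It is a $w$-slalom if $|L(k)|\leq w(k)$ for all $k$. We say that $L$ \emph{captures} $x$ if $x(k)\in L(k)$ for almost all $k$, and that $x$ \emph{avoids} $L$ if $x(k)\notin L(k)$ for almost all $k$.
\item Stronger forcing conditions are smaller.
\end{enumerate}
\end{convention}

\begin{definition}
Let $E_0(r)=r$ and $E_{k+1}(r)=2^{E_k(r)}$. For $j\geq1$ let:
$$\ell_k=E_k(1),\qquad t_j(k)=\lfloor E_k(2-1/j)\rfloor,\qquad b(k)=2^{\ell_k^2}.$$
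Thus $\ell_k\leq t_j(k)\leq\ell_{k+1}=2^{\ell_k}$. A function $w$ is \emph{moderate} if $w\leq^*t_j$ for some $j$, and \emph{fast} if $t_j\leq^*w$ for all $j$. A slalom $L$ is moderate if $k\mapsto|L(k)|$ is.
\end{definition}

\begin{observation}\label{growth}
Let $w\geq1$ be moderate and $h$ fast.
\begin{enumerate}[(1)]
\item Sums and products of moderate functions are moderate. So are $2^k$, $\ell_k$, $\sum_{i\leq k}w(i)$ and $\prod_{i<k}2^{w(i)}$, as functions of $k$. Also $w(k)=2^{o(\ell_k)}$.
\item The functions $h/w$, $\sqrt h$, $2^{h(k-1)}$ and $2^{\sqrt{\ell_k}}$ are fast.
\end{enumerate}
\end{observation}

\begin{proof}
For $1\leq r<r'$, the difference $E_k(r')-E_k(r)$ grows by a factor of at least $2\ln2>1$ at each step. Exponentiating twice, for every $C$ we get $E_k(r)^C\leq E_k(r')$ for almost all $k$. All the claims follow from this and the recursion for $E_k$.
\end{proof}

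\begin{definition}\label{def_group}
Let $G_*=\prod_{k\geq1}G_k$, where $G_k=\mathrm{SL}_2(\mathbb{F}_{q_k})$ and $q_k=2^{\ell_k}$. We give $G_*$ the usual metric of its filtration: distinct points which first differ at coordinate $k+1$ have distance $1/|G_1\times\dots\times G_k|$.
\end{definition}

\begin{fact}\label{dim_formula}
For $X\subseteq G_*$, $\dim X$ is the infimum of the $t$ for which there are $W_k\subseteq G_k$ with $|W_k|\leq|G_k|^t$ such that no $x\in X$ avoids $(W_k)$.
\end{fact}

\begin{proof}
The balls are the cosets of the filtration, and $\prod_{i<k}|G_i|=|G_k|^{o(1)}$.
\end{proof}

\begin{definition}
Let $\mathbb{X}=\prod_k b(k)$.
\begin{enumerate}[(1)]
\item A set $X$ of sequences is \emph{narrow} if there is a countable family of moderate slaloms such that no $x\in X$ avoids all of them.
\item This applies to subsets of $\mathbb{X}$ and of $G_*$. It applies to bounded subsets of $\mathbb{R}^D$ by identifying a point with the sequence of dyadic cubes of side $2^{-\ell_k}$ containing it. Up to finitely many coordinates, the last two cases can be coded in $\mathbb{X}$.
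\item A bounded $Y\subseteq\mathbb{R}^D$ is \emph{thin} if there are families $\mathcal{S}_n$ of at most $2^{\sqrt n}$ dyadic cubes of side $2^{-n}$ such that each $y\in Y$ lies in $\bigcup\mathcal{S}_n$ for almost all $n$.
\item $Y\subseteq G_*$ is \emph{thin} if one $2^{\sqrt{\ell_k}}$-slalom captures all its elements.
\end{enumerate}
\end{definition}

By Observation \ref{growth}(1), narrow subsets of $\mathbb{R}^D$ and of $G_*$ have dimension $0$.

\begin{notation}\label{lie}
Let $G$ be a connected simple real Lie group, with Lie algebra $\mathfrak g$ of dimension $d$. The covering map $G\to\Ad(G)$ preserves density and Hausdorff dimension. So we assume that $G$ is the identity component of $\mathrm{Aut}(\mathfrak g)$. It is then a closed semialgebraic submanifold of $\mathrm{End}(\mathfrak g)=\mathbb{R}^{d^2}$, with trivial center. We fix an inner product on $\mathfrak g$ and use the Hilbert--Schmidt distance on $G$.
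\begin{enumerate}[(1)]
\item $\mu$ is the (two-sided) Haar measure of $G$.
\item $B_\delta$ is the closed $\delta$-ball around $1$ in $G$, $B=B_1$, and $P_\delta=1_{B_\delta}/\mu(B_\delta)$.
\item $H^{(\rho)}$ is the $\rho$-neighborhood of $H$.
\item A \emph{slab of width $\rho$} is a set $\{g\in G:|\langle gv,u\rangle|\leq\rho\}$, for unit vectors $u,v\in\mathfrak g$.
\end{enumerate}
\end{notation}

If $H$ is a proper closed connected subgroup, then $H^{(\rho)}$ lies in a slab of width $\rho$. Indeed, take $v$ in the Lie algebra of $H$ and $u$ orthogonal to that algebra; if $H$ is trivial, take any $u\perp v$.

The next fact is \cite[Lemma 4.1]{bisg}, restricted to measures with bounded support. The compact case is due to \cite{bs}.

\begin{fact}\label{flattening}
For all $\alpha,\kappa>0$ there is $\tau>0$ such that the following holds for every compact $K\subseteq G$ and all $\delta$ small enough in terms of $K$. Let $\nu$ be a symmetric Borel probability measure on $K$ such that:
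\begin{enumerate}[(a)]
\item $\|\nu*P_\delta\|_2\geq\delta^{-\alpha}$;
\item $(\nu*\nu)(H^{(\rho)})\leq\delta^{-\tau}\rho^\kappa$ for all $\rho\geq\delta$ and all proper closed connected $H<G$.
\end{enumerate}
Then $\|\nu*\nu*P_\delta\|_2\leq\delta^\tau\|\nu*P_\delta\|_2$.
\end{fact}

\section{Building an Appropriate Word}\label{sec_words}

In this section $G$ is as in Notation \ref{lie}, $\Gamma$ is a dense subgroup of $G$, and $\mathcal E$ is the linear span of $G$ in $\mathrm{End}(\mathfrak g)$. We need a word whose values cannot concentrate near cosets of proper subgroups.

\begin{lemma}\label{word}
There are $M<\omega$ and a word $\w(y,a)$ with constants in $\Gamma$ such that the following holds. If $y_0,\dots,y_{d+1}\in G$ are distinct and $a_1,\dots,a_M\in G$ are distinct, then for some $1\leq j\leq d+1$ the elements
$$\w(y_0,a_i)^{-1}\w(y_j,a_i)\qquad(1\leq i\leq M)$$
span $\mathcal E$.
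\end{lemma}

\begin{proof}
Let $e=\dim\mathcal E$ and fix $M>d(d+2)+(d+1)e$. Let $\Omega$ be the set of pairs $(\bar y,\bar a)$ as in the statement, so that $\dim\Omega=d(M+d+2)$. Let $I=\{0,\dots,d+1\}\times\{1,\dots,M\}$.

A hyperplane of $\mathcal E$ meets $G$ in a proper analytic subset. Hence the $M$-tuples which do not span $\mathcal E$ have codimension at least $M-e$ in $G^M$. Let $\mathcal N$ be the set of $(g_{ji})\in G^I$ such that $(g_{0i}^{-1}g_{ji})_i$ fails to span $\mathcal E$ for every $j\geq1$. Then $\mathcal N$ is semialgebraic, and:
$$\operatorname{codim}\mathcal N\geq(d+1)(M-e)>\dim\Omega.$$

A \emph{block} is a word $\gamma\cdot y\gamma'y^{-1}\cdot a\gamma''a^{-1}$, with constants $\gamma,\gamma',\gamma''\in G$. Fix $(\bar y,\bar a)\in\Omega$. Let $\mathrm{ev}_m:G^{3m}\to G^I$ send the constants of a product of $m$ blocks to the values of that product at the points $(y_j,a_i)$. We claim:
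\begin{equation}\tag{$*$}
\text{$\mathrm{ev}_{m_0}$ is a submersion at some point, where $n_0=d|I|$ and $m_0=n_0^2+1$.}
\end{equation}

Let $\mathcal B=\mathrm{ev}_1(G^3)$; it contains the diagonal copy of $G$. So the summands of $\mathfrak g^I$ are irreducible under $\Ad(\mathcal B)$. They are also pairwise non-isomorphic. Indeed, an isomorphism between the summands $(j,i)$ and $(j',i')$ commutes with $G$. It therefore gives $y_j\gamma'y_j^{-1}=y_{j'}\gamma'y_{j'}^{-1}$ for all $\gamma'\in G$. As $G$ has trivial center, $j=j'$, and similarly $i=i'$. Consequently, the only $\Ad(\mathcal B)$-invariant subspace containing the diagonal $\mathfrak d\subseteq\mathfrak g^I$ is $\mathfrak g^I$.

The spans of the sets $\Ad(\mathcal B^n)\mathfrak d$ increase with $n$, and they are invariant as soon as they stop increasing. Thus $\Ad(\mathcal B^{n_0})\mathfrak d$ spans $\mathfrak g^I$. Now suppose that the successive blocks have values $x_1,x_2,\ldots\in\mathcal B$. Varying the first constant of each block, we see that the image of the right-trivialized differential of $\mathrm{ev}_m$ contains:
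$$\sum_{n<m}\Ad(x_1\cdots x_n)\mathfrak d.$$
As long as this sum is not $\mathfrak g^I$, a suitable choice of $n_0$ further blocks enlarges it. This proves $(*)$.

By $(*)$ and analyticity, the critical set of $\mathrm{ev}_{m_0}$ has codimension at least $1$. Let $m=m_0(\dim\Omega+1)$. Then $\mathrm{ev}_m$ is a product of $\dim\Omega+1$ copies of $\mathrm{ev}_{m_0}$ in disjoint variables, and it is a submersion wherever one of them is. Hence its critical set has codimension greater than $\dim\Omega$, and then so does $\mathrm{ev}_m^{-1}(\mathcal N)$.

This holds for each $(\bar y,\bar a)\in\Omega$. So the union over $\Omega$ of the sets $\mathrm{ev}_m^{-1}(\mathcal N)$ is semialgebraic of dimension less than $\dim G^{3m}$, and thus nowhere dense. Any tuple of constants in $\Gamma^{3m}$ outside this union defines a word as required.
\end{proof}

\begin{conclusion}\label{word_quant}
For $\w$ and $M$ as in Lemma \ref{word}, there is $c\in(0,1)$ such that the following holds for all small $r>0$. If $y_0,\dots,y_{d+1}\in B$ are at mutual distance at least $r^c$, and $Z_1,\dots,Z_{d+1}$ are slabs of width $2r$, then the set
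$$\{a\in B:\w(y_0,a)^{-1}\w(y_j,a)\in Z_j\text{ for }1\leq j\leq d+1\}$$
is covered by $M$ balls of radius $r^c$.
\end{conclusion}

\begin{proof}
For $(\bar y,\bar a)\in B^{d+2}\times B^M$ let:
$$\Delta(\bar y,\bar a)=\max_{j\geq1}\ \min_{\lambda\in\mathcal E^*,\,\|\lambda\|=1}\ \max_i\big|\lambda\big(\w(y_0,a_i)^{-1}\w(y_j,a_i)\big)\big|.$$
Let $\mathrm{sep}(\bar y,\bar a)$ be the least distance between two entries of $\bar y$ or between two entries of $\bar a$. Both functions are continuous and semialgebraic on a compact semialgebraic set. By Lemma \ref{word}, $\Delta=0$ implies $\mathrm{sep}=0$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr} gives $C$ and $n\geq1$ with $\mathrm{sep}^n\leq C\Delta$.

By irreducibility and compactness, the functionals $g\mapsto\langle gv,u\rangle$, for unit vectors $u,v$, have norms on $\mathcal E$ bounded away from $0$. So if $a_1,\dots,a_M$ lie in the displayed set, then $\Delta=O(r)$. Taking $c=1/(2n)$, we get $\mathrm{sep}<r^c$ for small $r$. Hence the set has no $M$ points at mutual distance at least $r^c$.
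\end{proof}

\section{Thin Subsets of Subgroups}\label{sec_thin}

The results of this section are theorems of ZFC. The first lemma says that the approximate stabilizer of a set of intermediate dimension lies in few slabs.

\begin{lemma}\label{rich}
Let $G$ be as in Notation \ref{lie}, $K\subseteq G$ compact, $0<s<d$ and $0<\kappa<1$. There are $\varepsilon\in(0,\min\{s,d-s\})$ and $l_0<\omega$ such that the following holds for all small $\delta$. Let $W$ be a union of at most $\delta^{-s-\varepsilon}$ balls of radius $\delta$ centered in $K$. Call $g\in K$ \emph{rich} if:
$$\mu(W\cap Wg)\geq\delta^{d-s+\varepsilon}.$$
Let $r_l=\delta^{2^{-l}}$. Then there are families $\mathcal Z_l$, for $1\leq l\leq l_0$, each consisting of at most $r_l^{-2\kappa}$ slabs of width $2r_l$, which together cover the rich elements.
\end{lemma}

\begin{proof}
Let $\alpha=(d-s)/8$, and let $\tau$ be given by Fact \ref{flattening}. Put $i_0=\lceil d/\tau\rceil$ and $n=2^{i_0}$. Choose $\varepsilon>0$ with $\varepsilon<\min\{s,\tau\}$ and $4n\varepsilon<\alpha$. Constants below do not depend on $\delta$ or $W$. We claim:
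\begin{enumerate}[$\oplus$]
\item if $\sigma$ is a probability measure on finitely many rich elements, then some slab $Z$ of some width $\rho\geq\delta$ has $\sigma(Z)>\delta^{-\varepsilon}\rho^\kappa$.
\end{enumerate}

Suppose not. Let $\check\sigma$ be the image of $\sigma$ under inversion, $\nu_0=\sigma*\check\sigma$ and $\nu_{i+1}=\nu_i*\nu_i$. A right translate, by a bounded element, of a slab of width $\rho$ lies in a slab of width $C\rho$. So for $i\leq i_0$ the measure $\nu_i$ gives mass at most $C\delta^{-\varepsilon}\rho^\kappa$ to each slab of width $\rho\geq\delta$. The norms $\|\nu_i*P_\delta\|_2$ are non-increasing and at most $\delta^{-d}$. Repeated use of Fact \ref{flattening} now yields $\|\nu_{i_0}*P_\delta\|_2\leq\delta^{-\alpha}$.

Let $W^+=WB_\delta$, so that $\mu(W^+)\leq C\delta^{d-s-\varepsilon}$. Let $\psi(g)=\mu(W^+\cap Wg)$. Then $\mu(W\cap Wg)\leq\psi(gx)$ for $x\in B_\delta$. Also $\|\psi\|_\infty\leq\mu(W)$ and $\|\psi\|_1=\mu(W)\mu(W^+)$. By Cauchy--Schwarz:
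$$\int\mu(W\cap Wg)\,d\nu_{i_0}(g)\leq\delta^{-\alpha}\mu(W)\mu(W^+)^{1/2}\leq C\delta^\alpha\mu(W).$$
On the other hand, let $T$ be the average with respect to $\sigma$ of the right translations on $L^2(G)$, and let $f=1_W/\|1_W\|_2$. Richness gives $\langle Tf,f\rangle\geq\delta^{2\varepsilon}/C$. By the spectral theorem and Jensen's inequality, the same integral is:
$$\mu(W)\langle(TT^*)^nf,f\rangle\geq\mu(W)\langle Tf,f\rangle^{2n}\geq C^{-2n}\delta^{4n\varepsilon}\mu(W).$$
As $4n\varepsilon<\alpha$, this is a contradiction for small $\delta$. So $\oplus$ holds.

Let $R$ be a maximal $\delta$-separated set of rich elements; then $|R|\leq C\delta^{-d}$. Cover $R$ greedily, at each step applying $\oplus$ to the uniform measure on the points not yet covered. The $i$-th slab, of width $\rho_i$, removes a proportion at least $\delta^{-\varepsilon}\rho_i^\kappa$ of these points. Hence $\sum_i\delta^{-\varepsilon}\rho_i^\kappa\leq1+\ln|R|$ if $R\neq\emptyset$, and so $\sum_i\rho_i^\kappa\leq\delta^{\varepsilon/2}$.

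Choose $l_0$ with $2^{-l_0}\leq\varepsilon/2$. Each $\rho_i$ lies in $[r_l^2,r_l]$ for some $1\leq l\leq l_0$, and at most $r_l^{-2\kappa}$ of them do so for a given $l$. Widening the corresponding slabs to width $2r_l$, we cover all rich elements.
\end{proof}

\begin{theorem}\label{lie_thin}
Let $G$ be as in Notation \ref{lie}, and let $\Gamma$ be a dense subgroup with $0<\dim\Gamma<d$. Then every thin $Y\subseteq\Gamma\cap B$ is narrow.
\end{theorem}

\begin{proof}
Let $s=\dim\Gamma$. Countably many $\Gamma$-translates of $B$ cover $G$, so $X=\Gamma\cap B$ has dimension $s$. Take $\w,M,c$ from Conclusion \ref{word_quant}. Let $K$ be a compact set containing a neighborhood of $B\,\w(B,B)$ and of $\w(B,B)^{-1}\w(B,B)$. Apply Lemma \ref{rich} with $\kappa=cs/(8(d+1))$ to get $\varepsilon$ and $l_0$, and put:
$$\gamma=c2^{-l_0},\qquad J=dl_0+2.$$
Let $n_0=1$, $n_{j+1}=\lceil(1+\varepsilon/(4d))n_j\rceil$ and $\delta_j=2^{-n_j}$. All assertions below are for large $j$. We call a subset of $G$ \emph{$j$-separated} if its points are at mutual distance at least $\delta_j^\gamma$.

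As $Y$ is thin, there are $S_j\subseteq Y$ with $|S_j|=\delta_j^{-o(1)}$ such that each $y\in Y$ is within $d\delta_j$ of $S_j$ for almost all $j$. Fix a constant $C_0$ such that, for $y,y',a,z\in B$ and $z'\in G$:
$$|y-y'|\leq d\delta_j,\ \ |z-z'|\leq\delta_j\ \Longrightarrow\ |z\w(y,a)-z'\w(y',a)|\leq C_0\delta_j.$$

Let $t=s+\varepsilon/4$. There are sets $U_i\subseteq B\,\w(B,B)$ with $\sum_i(\operatorname{diam}U_i)^t\leq1$, and of positive diameter, which cover each point of $\Gamma\cap B\,\w(B,B)$ infinitely often. At most $\delta_{j+1}^{-t}=O(\delta_j^{-s-\varepsilon/2})$ of them have diameter in $(\delta_{j+1},\delta_j]$. Cover the $C_0\delta_j$-neighborhoods of these by a set $W_j$ which is a union of at most $\delta_j^{-s-\varepsilon}$ balls of radius $\delta_j$ centered in $K$. Then:
\begin{enumerate}[$\oplus_1$]
\item each point of $\Gamma\cap B\,\w(B,B)$ has its $C_0\delta_j$-neighborhood inside $W_j$ for infinitely many $j$.
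\end{enumerate}
At stage $j$, the notation of Lemma \ref{rich} refers to $\delta_j$ and $W_j$. We now choose $a$, and then $z$, in $X$.

\smallskip
\emph{The choice of $a$.} Let $A_j$ be the set of $a\in B$ for which there are $j$-separated $y_0,\dots,y_{J-1}\in S_j$ such that $\w(y_0,a)^{-1}\w(y_i,a)$ is rich for all $1\leq i<J$. For such an $a$, by the pigeonhole principle, $d+1$ of these rich elements are covered by the same family $\mathcal Z_l$. Notice that $r_l^c\leq\delta_j^\gamma$. By Conclusion \ref{word_quant}, the part of $A_j$ corresponding to $l$ is covered by at most
$$M\,|S_j|^{d+2}\,r_l^{-2\kappa(d+1)}=\delta_j^{-o(1)}r_l^{-cs/4}$$
balls of radius $r_l^c$. The sum of the $(s/2)$-th powers of all these radii is at most $\delta_j^{\gamma s/4-o(1)}$, which is summable in $j$. Thus $\dim\limsup A_j\leq s/2$, and we can fix $a\in X\setminus\limsup A_j$.

\smallskip
\emph{The choice of $z$.} Say that $z\in B$ \emph{catches} $y\in S_j$ if $z'\w(y,a)\in W_j$ for every $z'\in G$ within $\delta_j$ of $z$. Let $y,y'\in S_j$ and $g=\w(y,a)^{-1}\w(y',a)$. If $z$ catches both $y$ and $y'$, then the $\delta_j$-ball around $z$ is contained in $(W_j\cap W_jg)\w(y',a)^{-1}$. If $g$ is not rich, comparing volumes shows that the set of such $z$ is covered by $O(\delta_j^{-s+\varepsilon})$ balls of radius $3\delta_j$.

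Let $D_j$ be the union of these sets over all pairs $y,y'\in S_j$ for which $g$ is not rich. Then $\dim\limsup D_j\leq s-\varepsilon$, and we can fix $z\in X\setminus\limsup D_j$.

\smallskip
For almost all $j$ we have $a\notin A_j$ and $z\notin D_j$. For these $j$, $z$ does not catch $J$ points of $S_j$ which are $j$-separated. So the points it catches lie in $J$ balls of radius $\delta_j^\gamma$.

Now let $y\in Y$. Then $z\w(y,a)\in\Gamma$. By $\oplus_1$ and the choice of $C_0$, for infinitely many $j$ the element $z$ catches a point of $S_j$ within $d\delta_j$ of $y$. Hence $Y\subseteq\limsup V_j$, where $V_j$ is a union of $J$ balls of radius $2\delta_j^\gamma$.

Finally, the $n_j$ grow geometrically, so only $O(\ell_k)$ indices $j$ satisfy $\ell_k\leq\gamma n_j<\ell_{k+1}$. For each of them, $V_j$ meets $O(1)$ dyadic cubes of side $2^{-\ell_k}$. These cubes form a moderate slalom which no $y\in Y$ avoids.
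\end{proof}

In $G_*$ the word $zya$ suffices, and characters replace the flattening lemma.

\begin{lemma}\label{mixing}
Let $H=\mathrm{SL}_2(\mathbb{F}_q)$, where $q\geq4$ is a power of $2$. Let $\eta>0$, $1\neq g\in H$, and $W\subseteq H$ with $|W|\leq q^{-\eta}|H|/2$. Then:
$$\big|\{a\in H:|W\cap Wa^{-1}ga|>q^{-\eta}|W|\}\big|\leq24q^{2+2\eta}.$$
\end{lemma}

\begin{proof}
By the character table of $H$, every non-trivial irreducible character $\chi$ has $\chi(1)\geq q-1$ and $|\chi(g)|\leq2$. Let $\pi$ be the right regular representation, $f=1_W-|W|/|H|$, and:
$$\varphi(h)=\langle\pi(h)f,f\rangle=|W\cap Wh|-|W|^2/|H|.$$
Decompose $\xi=f\otimes f$ into its isotypic components $\xi_\chi$ under $\pi\otimes\pi$. Since $f$ has mean zero, Schur orthogonality gives:
$$\|\xi_1\|^2=\mathbb{E}_h\,\varphi(h)^2\leq\|f\|^4/(q-1).$$
The average over the conjugacy class of $g$ acts on the $\chi$-component as the scalar $\chi(g)/\chi(1)$. Therefore:
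$$\mathbb{E}_a\,\varphi(a^{-1}ga)^2=\sum_\chi\frac{\chi(g)}{\chi(1)}\|\xi_\chi\|^2\leq\frac{3\|f\|^4}{q-1}\leq\frac{3|W|^2}{q-1}.$$
Each $a$ in the set to be estimated has $\varphi(a^{-1}ga)>q^{-\eta}|W|/2$. As $|H|/(q-1)\leq2q^2$, Markov's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{pro_thin}
If $\Gamma\leq G_*$ and $2/3<\dim\Gamma<1$, then every thin $Y\subseteq\Gamma$ is narrow.
\end{theorem}

\begin{proof}
Let $s=\dim\Gamma$, and choose $\eta>0$ with $2+2\eta<3s<3-2\eta$. We use Fact \ref{dim_formula} throughout. Take $W_k\subseteq G_k$ with $|W_k|\leq q_k^{3s+\eta/2}$ such that no element of $\Gamma$ avoids $(W_k)$. Take $S_k\subseteq G_k$ with $|S_k|=q_k^{o(1)}$ such that $(S_k)$ captures all elements of $Y$.

For large $k$, Lemma \ref{mixing} applies to $W_k$. The union of its exceptional sets, over $g=y^{-1}y'$ with $y\neq y'\in S_k$, has size at most $q_k^{2+2\eta+o(1)}$. So there is $a\in\Gamma$ such that $a(k)$ is outside this union for almost all $k$.

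For such $k$ and $y\neq y'\in S_k$, at most $q_k^{-\eta}|W_k|$ elements $z\in G_k$ satisfy both $zya(k)\in W_k$ and $zy'a(k)\in W_k$. Over all pairs this gives at most $q_k^{3s-\eta/2+o(1)}$ elements, and some $z\in\Gamma$ avoids them. Thus, for almost all $k$, the set
$$L(k)=\{y\in S_k:z(k)\,y\,a(k)\in W_k\}$$
has at most one element. If $y\in Y$, then $zya\in\Gamma$, so $y$ does not avoid $L$.
\end{proof}

\section{Building an Appropriate Forcing}\label{sec_forcing}

\begin{definition}
\begin{enumerate}[(1)]
\item An \emph{$m$-demand} is a subset of $\{0,\dots,2^m-1\}$ of size at most $m$. A non-empty finite family $\mathbf c$ of finite sets is \emph{$m$-covering} if every $m$-demand is contained in a member of $\mathbf c$. We let $\cov(\mathbf c)$ be the largest such $m$.
\item For a fast $h\in\omega^\omega$, let $\Sigma_k$ be the set of $h(k)$-demands. The conditions of $\mathbb{Q}(h)$ are the non-empty trees $p\subseteq\bigcup_k\prod_{i<k}\Sigma_i$ without terminal nodes for which the function
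$$k\mapsto\min\{\cov_p(\nu):\nu\in p,\ |\nu|=k\}$$
is fast. Here $\cov_p(\nu)=\cov(\suc_p(\nu))$ and $\suc_p(\nu)=\{A:\nu^\frown A\in p\}$. The order is inclusion.
\item $p^\eta$ is the set of nodes of $p$ comparable with $\eta$.
\item We say that $q$ \emph{settles} a dense open set $\mathcal D$ if, for some $k$, we have $q^\nu\in\mathcal D$ for all $\nu\in q$ of length $k$.
\end{enumerate}
\end{definition}

Notice that a finite union of conditions is a condition.

\begin{observation}\label{big}
\begin{enumerate}[(1)]
\item If an $m$-covering family is split into $v$ parts, then one part is $\lfloor m/v\rfloor$-covering.
\item The generic branch of $\mathbb{Q}(h)$ is an $h$-slalom which captures every ground model $f\in\omega^\omega$ such that $\log_2(f+1)$ is moderate.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), otherwise choose an uncovered $\lfloor m/v\rfloor$-demand for each part. Their union is an uncovered $m$-demand. For (2), at all sufficiently long nodes $\nu$ of a condition keep only the successors containing $f(|\nu|)$. This lowers $\cov$ by at most $1$.
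\end{proof}

\begin{lemma}\label{fusion}
Let $\eta\in p\in\mathbb{Q}(h)$, and suppose that $\cov_p(\nu)\geq2t_j(|\nu|)$ for all $\nu\supseteq\eta$ in $p$. Given countably many dense open sets, there is $q\leq p^\eta$ which settles all of them and has $\cov_q(\nu)\geq t_j(|\nu|)$ for all $\nu\supseteq\eta$ in $q$.
\end{lemma}

\begin{proof}
First consider a single $\mathcal D$. Call $\nu\supseteq\eta$ \emph{good} if the conclusion holds for $\nu$ in place of $\eta$, and \emph{bad} otherwise. If the good successors of $\nu$ form a $t_j(|\nu|)$-covering family, then the union of their witnesses shows that $\nu$ is good. So, by Observation \ref{big}(1), the bad successors of a bad $\nu$ form a $\lfloor\cov_p(\nu)/2\rfloor$-covering family.

If $\eta$ were bad, there would thus be a condition $r\leq p^\eta$ all of whose nodes extending $\eta$ are bad. Take $r'\leq r$ in $\mathcal D$. Every sufficiently long $\nu\in r'$ is good, as witnessed by $(r')^\nu$, a contradiction.

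Given $(\mathcal D_i:i<\omega)$, let $p_0=p^\eta$ and $n_0=|\eta|$. For $i>0$ choose $n_i>n_{i-1}$ so that $\cov_{p_i}\geq2t_{j+i}$ from level $n_i$ on. Obtain $p_{i+1}$ by applying the first part, with $j+i$ and $\mathcal D_i$, above each node of $p_i$ of length $n_i$. Then $q=\bigcap_ip_i$ has $\cov_q\geq t_{j+i}$ on the levels in $[n_i,n_{i+1})$, and is as required.
\end{proof}

In the rest of this section, the slaloms denoted by $L$ or $F$ have their $k$-th term contained in $b(k)$. The next lemma is the heart of the preservation argument.

\begin{lemma}\label{escape}
For every $j\geq1$ and moderate $w\in\omega^\omega$ there is a moderate $w^*$ with the following property. Let $p\in\mathbb{Q}(h)$, let $\mathcal D$ be dense open, and let $\dot L$ be a name for a $w$-slalom. For every sufficiently long $\eta\in p$ there are:
\begin{enumerate}[(a)]
\item a condition $q\leq p^\eta$ which settles $\mathcal D$;
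\item a set $\mathbf s\subseteq q$ with at most $w^*(k)$ nodes of length $k$, for each $k$;
\item a $w^*$-slalom $F$;
\end{enumerate}
such that, whenever $n\leq|\eta|$ and $g\in\mathbb{X}$ satisfies $g(k)\notin F(k)$ for all $k\geq n$, there is a tree $\mathbf r\subseteq\mathbf s$ containing $\eta$ in which every $\nu\supseteq\eta$ satisfies:
\begin{enumerate}[(i)]
\item $\cov_{\mathbf r}(\nu)\geq t_j(|\nu|)$;
\item $q^\nu\Vdash g(k)\notin\dot L(k)$, for all $n\leq k<|\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation \ref{growth}, the following functions are moderate:
$$u(k)=(w(k)+1)t_j(k),\qquad v(k)=\prod_{i<k}(b(i)+1)^{w(i)},$$
$$w^*(k)=(w(k)+1)\prod_{i<k}b(i)\big(2^{t_j(i)}+1\big)^{t_j(i)}.$$
Notice that $\dot L{\restriction}k$ has at most $v(k)$ possible values. If $\eta$ is long enough, Lemma \ref{fusion} gives $q'\leq p^\eta$ with $\cov_{q'}\geq uv$ from $\eta$ on, which settles $\mathcal D$ and, for each $m$, the set of conditions deciding $\dot L{\restriction}m$.

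Fix $m$, and a level at which the nodes of $q'$ decide $\dot L{\restriction}m$. Work downwards from that level to $\eta$. At a node of length $k$, use Observation \ref{big}(1) to keep only successors which, with the already pruned trees above them, agree on $\dot L{\restriction}\min(m,k)$. This gives a tree $q_m$ such that, for all $\nu\supseteq\eta$ in $q_m$, the condition $q_m^\nu$ decides $\dot L{\restriction}\min(m,|\nu|)$ and:
$$\cov_{q_m}(\nu)\geq\lfloor\cov_{q'}(\nu)/v(|\nu|)\rfloor.$$
The levels are finite, so a subsequence of the $q_m$ converges level by level to a tree $q\subseteq q'$. The same inequality holds for $q$. So $q$ is a condition, with $\cov_q\geq u$ from $\eta$ on. Each $\dot L{\restriction}k$ is decided at a finite level of $q'$, and hence $q^\nu$ decides $\dot L{\restriction}|\nu|$ for every $\nu\supseteq\eta$ in $q$. Call this value $L_\nu$.

Let $\nu\supseteq\eta$ be a node of $q$ of length $k$. For each $t_j(k)$-demand $D$ and each $x<b(k)$, select, if possible, one $A\in\suc_q(\nu)$ with:
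$$D\subseteq A\quad\text{and}\quad x\notin L_{\nu^\frown A}(k).$$
Let $F_\nu$ be the set of $x$ for which this is impossible for some $D$. Then $|F_\nu|\leq w(k)$. Indeed, given $w(k)+1$ elements of $F_\nu$, the union of their witnessing demands is a $u(k)$-demand. It is contained in some $A\in\suc_q(\nu)$, and then all these elements lie in $L_{\nu^\frown A}(k)$, which is impossible.

Let $\mathbf s$ consist of the initial segments of $\eta$ and the nodes reached from $\eta$ through selected successors. Put $F(k)=L_\eta(k)$ for $k<|\eta|$, and for $k\geq|\eta|$ put:
$$F(k)=\bigcup\{F_\nu:\nu\in\mathbf s,\ |\nu|=k\}.$$
Counting the pairs $(D,x)$ gives (b) and (c). Given $g$, build $\mathbf r$ from $\eta$ upwards, keeping at each node of length $k$ the successors selected for the pairs $(D,g(k))$.
\end{proof}

\begin{definition}\label{def_pres}
Let $\mathcal C$ be the set of pairs $f=(j,L)$ with $L$ a $t_j$-slalom. We code it as a closed subset of $\omega^\omega$, with $f(0)=j$ and $f(k+1)$ coding $L(k)$.
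\begin{enumerate}[(1)]
\item $(j,L)\mathrel{R_n}g$ means that $g\in\mathbb{X}$ and $g(k)\notin L(k)$ for all $k\geq n$.
\item $g\in\mathbb{X}$ \emph{covers} a countable model $N$ if it avoids every moderate slalom in $N$.
\item A forcing $\mathbb{P}$ is \emph{preserving} if the following holds. Let $N\prec H(\chi)$ be countable with $\mathbb{P}\in N$, and let $g$ cover $N$. Suppose that $N$ contains finitely many names $\dot f_i$ for elements of $\mathcal C$, reals $f_i^*$, and a decreasing sequence $(p_n)$ with $p_n\Vdash\dot f_i{\restriction}n=f_i^*{\restriction}n$. Then some $N$-generic $q\leq p_0$ forces that $g$ covers the extension of $N$, and that $f_i^*\mathrel{R_n}g$ implies $\dot f_i\mathrel{R_n}g$, for all $i$ and $n$.
\end{enumerate}
\end{definition}

The relations $R_n$ are arithmetical and increasing, and the sets $\{f:f\mathrel{R_n}g\}$ are closed. Every countable $N$ is covered by some $g$, since moderate functions are $o(b)$. These are the hypotheses of the following theorem, which also shows that preserving forcings are the right class to iterate.

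\begin{fact}[{\cite[Theorem 2.4]{gk}}]\label{iteration}
A countable support iteration of proper preserving forcings has a dense subforcing which is preserving.
\end{fact}

\begin{lemma}\label{preserving}
$\mathbb{Q}(h)$ and Laver forcing are proper and preserving.
\end{lemma}

\begin{proof}
Consider the data of Definition \ref{def_pres}(3). Let $m_i$ be least with $f_i^*\mathrel{R_{m_i}}g$. Merge the finitely many slaloms into one, using the $i$-th of them only at the coordinates $k\geq m_i$, and drop the first term of $(p_n)$. We are reduced to the following situation: $\dot L_0\in N$ is a name for a $w$-slalom, with $w\in N$ moderate, and
\begin{equation}\tag{$\dagger$}
p_n\Vdash g(k)\notin\dot L_0(k)\quad\text{for all }k<n.
\end{equation}
We need an $N$-generic $q\leq p_0$ forcing that $g$ covers the extension of $N$ and that $g(k)\notin\dot L_0(k)$ for all $k$.

\smallskip
\emph{Laver forcing.} This forcing is proper and has the Laver property \cite[Section 7.3]{bj}. Hence any name for a $w$-slalom is densely forced to be contained, term by term, in a ground model $2^kw(k)$-slalom. It follows that every $N$-generic condition forces that $g$ covers the extension of $N$.

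In $N$, choose $q_n\leq p_n$ and $2^kw(k)$-slaloms $F_n$ such that $q_n$ forces $\dot L_0(k)\subseteq F_n(k)$ for all $k$. The slalom $F(k)=\bigcup_{n\leq k}F_n(k)$ is moderate and belongs to $N$. Fix $n$ with $g(k)\notin F(k)$ for all $k\geq n$. By $(\dagger)$, any $N$-generic $q\leq q_n$ works.

\smallskip
\emph{The forcing $\mathbb{Q}(h)$.} List the dense open sets in $N$ as $(\mathcal D_i:i<\omega)$. List as $(\dot L_i:i\geq1)$ the names in $N$ which, for some $j$, are names for $t_j$-slaloms. Let $\dot L^i$ name the termwise union of $\dot L_0,\dots,\dot L_i$. We construct increasing integers $n_i$, decreasing conditions $q_i\in N$, sets $\mathbf s_i\in N$ and trees $\mathbf r_i\subseteq\mathbf s_i\subseteq q_i$ (not necessarily in $N$) such that:
\begin{enumerate}[(a)]
\item $q_i$ settles $\mathcal D_i$, and the sizes of the levels of $\mathbf s_i$ form a moderate function;
\item if $\nu\in\mathbf r_i$ and $|\nu|\geq n_i$, then $\cov_{\mathbf r_i}(\nu)\geq t_{i+1}(|\nu|)$, and $q_i^\nu\Vdash g(k)\notin\dot L^i(k)$ for $n_i\leq k<|\nu|$;
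\item $q_{i+1}$, $\mathbf r_{i+1}$ and $\mathbf r_i$ have the same nodes of length at most $n_{i+1}$;
\item $q_0\leq p_0$, and $q_0\Vdash g(k)\notin\dot L_0(k)$ for $k<n_0$.
\end{enumerate}

To start, work in $N$. For each $n$, apply Lemma \ref{escape} with $j=1$ to $p_n$, $\mathcal D_0$, $\dot L_0$ and a sufficiently long $\eta_n\in p_n$ with $|\eta_n|\geq n$. Let $F_n$ be the resulting slalom. Since $w^*$ does not depend on $n$, the slalom $F(k)=\bigcup_{n\leq k}F_n(k)$ is moderate, and it belongs to $N$. Fix $n$ with $g(k)\notin F(k)$ for all $k\geq n$. Let $n_0=|\eta_n|$, and let $q_0,\mathbf s_0,\mathbf r_0$ be the objects which the lemma provides for this $n$. Clause (d) follows from $(\dagger)$ and Lemma \ref{escape}(ii).

For the inductive step, again work in $N$. For every sufficiently long $\eta\in\mathbf s_i$, apply Lemma \ref{escape} with $j=i+2$ to $q_i$, $\mathcal D_{i+1}$, $\dot L^{i+1}$ and $\eta$, obtaining $q_\eta,\mathbf s_\eta,F_\eta$. By (a), the slalom
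$$F(k)=\bigcup\{F_\eta(k):\eta\in\mathbf s_i\text{ sufficiently long},\ |\eta|\leq k\}$$
is moderate, and it belongs to $N$. Choose a sufficiently large $n_{i+1}>n_i$ with $g(k)\notin F(k)$ for all $k\geq n_{i+1}$. For each $\eta\in\mathbf r_i$ of length $n_{i+1}$, the lemma gives a tree $\mathbf r_\eta$. Let $q_{i+1}$, $\mathbf s_{i+1}$ and $\mathbf r_{i+1}$ be the unions of the $q_\eta$, $\mathbf s_\eta$ and $\mathbf r_\eta$ over these finitely many $\eta$. The first two unions belong to $N$, and (a)--(c) hold.

Let $q=\bigcap_iq_i$. By (c), $q$ agrees with $\mathbf r_i$ up to level $n_{i+1}$. So by (b) it is a condition, and it forces $g(k)\notin\dot L^i(k)$ for $n_i\leq k<n_{i+1}$. Thus $q$ forces that $g$ avoids every $\dot L_i$ and, by (d), that $g(k)\notin\dot L_0(k)$ for all $k$. By (a), a finite subset of $\mathcal D_i\cap N$ is predense below $q$, so $q$ is $N$-generic. Taking $\dot L_0$ empty and $(p_n)$ constant, we also see that $\mathbb{Q}(h)$ is proper.
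\end{proof}

\section{The Solution}\label{sec_solution}

\begin{theorem}\label{model}
Assume CH. Some proper $\aleph_2$-c.c. forcing forces all of the following:
\begin{enumerate}
\item[$(\star)_1$] given a fast $h$ and $\aleph_1$ functions $f\in\omega^\omega$, each with $\log_2(f+1)$ moderate, a single $h$-slalom captures all of them;
\item[$(\star)_2$] every subset of $\omega^\omega$ of size $\aleph_1$ is $\leq^*$-bounded;
\item[$(\star)_3$] every non-narrow $X\subseteq\mathbb{X}$ has a non-narrow subset of size $\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a countable support iteration $(\mathbb{P}_\alpha:\alpha\leq\omega_2)$, with intermediate models $\mathbf V_\alpha$. At an even stage $\beta$ we use Laver forcing, which adds a strictly increasing $e\in\omega^\omega$ dominating $\mathbf V_\beta$. At stage $\beta+1$ we use $\mathbb{Q}(h_\beta)$, where:
$$h_\beta(k)=t_j(k)\quad\text{for }e(j)\leq k<e(j+1)\text{ and }j\geq1,$$
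and $h_\beta(k)=t_1(k)$ for $k<e(1)$. The function $h_\beta$ is fast. Moreover $h_\beta\leq^*h$ for every fast $h\in\mathbf V_\beta$, since $e$ dominates the function sending $j$ to the least point from which on $t_j\leq h$.

The iterands are proper and of size continuum. By the standard theory \cite[Chapter III]{shelah}, $\mathbb{P}_{\omega_2}$ is proper and $\aleph_2$-c.c., and CH holds in $\mathbf V_\alpha$ for $\alpha<\omega_2$. Furthermore, no new reals appear at stages of uncountable cofinality. So any $\aleph_1$ reals lie in some $\mathbf V_\beta$ with $\beta<\omega_2$ even. This gives $(\star)_2$ and, by Observation \ref{big}(2), $(\star)_1$.

For $(\star)_3$, let $\dot X$ name a non-narrow set. For each $\beta<\omega_2$ there are, up to equivalence, $\aleph_1$ many $\mathbb{P}_\beta$-names for countable sequences of moderate slaloms. For each of them, choose a name for an element of $\dot X$ avoiding all the slaloms of the sequence. By the $\aleph_2$-c.c. we may take it to be a $\mathbb{P}_{\beta'}$-name for some $\beta'<\omega_2$. Closing off, we find $\alpha<\omega_2$ of cofinality $\omega_1$ such that all the names chosen for $\beta<\alpha$ are $\mathbb{P}_\alpha$-names. Their values form a set $Y\in\mathbf V_\alpha$ of size $\aleph_1$, contained in $X$, which is not narrow in $\mathbf V_\alpha$.

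Work in $\mathbf V_\alpha$. The rest of the forcing is equivalent to a countable support iteration of the same iterands. By Lemma \ref{preserving} and Fact \ref{iteration}, it is equivalent to a preserving forcing. Given a condition and a name for a countable sequence of moderate slaloms, take a countable $N\prec H(\chi)$ containing them. As $Y$ is not narrow, some $g\in Y$ covers $N$. Some stronger condition then forces that $g$ avoids all the slaloms of the sequence. Hence $Y$ is not narrow in $\mathbf V_{\omega_2}$.
\end{proof}

\begin{lemma}\label{thin_subset}
Assume $(\star)_1$--$(\star)_3$. Let $X$ be a bounded subset of some $\mathbb{R}^D$, or a subset of $G_*$. If $\dim X>0$, then $X$ has a thin subset which is not narrow.
\end{lemma}

\begin{proof}
The set $X$ is not narrow, so by $(\star)_3$ it has a non-narrow subset $Y$ of size $\aleph_1$. We show that $Y$ is thin. In $G_*$ this is immediate from $(\star)_1$, since $\log_2|G_k|\leq3\ell_k$ is moderate and $2^{\sqrt{\ell_k}}$ is fast.

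In $\mathbb{R}^D$, let $y[n]$ be the dyadic cube of side $2^{-n}$ containing $y$. Code the relevant cubes by natural numbers so that $y[n]\leq2^{O(n)}$. By $(\star)_1$, some $2^{\sqrt{\ell_k}}$-slalom $T_1$ captures all the functions $k\mapsto y[t_j(k)]$, for $y\in Y$ and $j\geq1$. Let $e_y(j)$ be a point from which on $y[t_j(k)]\in T_1(k)$. By $(\star)_2$, choose a strictly increasing $e$ with $e_y\leq^*e$ for all $y\in Y$.

Put $m(k)=t_j(k)$ for $e(j)\leq k<e(j+1)$. Then $m$ is fast, $\ell_k\leq m(k)\leq\ell_{k+1}$, and each $y\in Y$ has $y[m(k)]\in T_1(k)$ for almost all $k$. The function $2^{\sqrt{m(k-1)}}$ is also fast. By $(\star)_1$ again, a slalom $T_2$ of this width captures all the functions $k\mapsto y[\ell_k]$, for $y\in Y$.

For $\ell_k\leq n<m(k)$, let $\mathcal S_n$ consist of the cubes of side $2^{-n}$ which contain a cube from $T_1(k)$. For $m(k)\leq n<\ell_{k+1}$, use $T_2(k+1)$ instead. In both cases $|\mathcal S_n|\leq2^{\sqrt n}$, and these families witness that $Y$ is thin.
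\end{proof}

It remains to see what happens under CH.

\begin{lemma}\label{ch_lie}
Assume CH, and let $0<t<1$. Every connected simple real Lie group $G$ of dimension $d$ has a dense subgroup $\Gamma$ with $dt\leq\dim\Gamma\leq d-1+t$.
\end{lemma}

\begin{proof}
We may assume that $G$ is as in Notation \ref{lie}. By \cite{mauldin} there is a subfield $\mathbb{K}\subseteq\mathbb{R}$ of dimension $t$. Choose a basis of $\mathfrak g$ with rational structure constants \cite{borel1}, and let $\Gamma$ be the group of matrices in $G$ with entries in $\mathbb{K}$.

A connected linear algebraic group over $\mathbb{Q}$ is unirational over $\mathbb{Q}$ \cite[Theorem 18.2]{borel2}. Restrict a dominant rational map to a suitable rational affine subspace, and translate. We obtain a map with rational coefficients which is a diffeomorphism from an open $U\subseteq\mathbb{R}^d$ onto a neighborhood of $1$ in $G$. It sends $U\cap\mathbb{K}^d$ into $\Gamma$. So $\Gamma$ is dense, and $\dim\Gamma\geq dt$ by the product inequality for arbitrary sets \cite{howroyd}.

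Near each point of $G$, some $d$ matrix entries form a chart. In that chart $\Gamma$ lies in $\mathbb{K}\times\mathbb{R}^{d-1}$, which has dimension $d-1+t$.
\end{proof}

\begin{lemma}\label{ch_pro}
Assume CH. For every $s\in(2/3,1)$, $G_*$ has a subgroup of dimension $s$.
\end{lemma}

\begin{proof}
Let $\w(x)$ be a word of length at most $r$ with constants in $G_k$, not constant as a map on $G_k$. Its entries are polynomials of degree at most $r$ on the irreducible variety $\mathrm{SL}_2$. By the Schwartz--Zippel lemma, its fibers have size at most $C_rq_k^2$.

Form $W_k$ by including each element of $G_k$ independently with probability $|G_k|^{s-1}$. By the Chernoff bound, the probability that $|\w^{-1}(W_k)|<|G_k|^s/2$ is at most $\exp(-q_k^{3s-2}/C_r')$. There are only $q_k^{O(r)}$ such words. By Borel--Cantelli, and adding the identity, we can fix sets $W_k\ni1$ such that, for each $r$ and almost all $k$:
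$$|W_k|\leq2|G_k|^s,\qquad|\w^{-1}(W_k)|\geq|G_k|^s/2\quad\text{for all such }\w.$$
Let $W$ be the set of $x\in G_*$ which do not avoid $(W_k)$. Then $\dim W\leq s$.

List as $(Z^\alpha:\alpha<\omega_1)$ the slaloms $Z$ with $Z(k)\subseteq G_k$ for which there is $t<s$ with $|Z(k)|\leq|G_k|^t$ for all $k$. We build a continuous increasing chain of countable groups $\Gamma_\alpha\subseteq W$, starting from the trivial group.

Given $\Gamma_\alpha$, consider the words $\w(x)$ with constants in $\Gamma_\alpha$. If $\w$ is constant on $G_k$ for almost all $k$, then every $\w(x)$ agrees almost everywhere with $\w(1)\in W$, and so lies in $W$. To each of the countably many other words, assign an infinite set of large coordinates at which it is not constant, these sets being pairwise disjoint. At a coordinate $k$ assigned to $\w$, choose $x(k)\in\w^{-1}(W_k)\setminus Z^\alpha(k)$. At the remaining coordinates choose $x(k)\notin Z^\alpha(k)$. Then $\Gamma_{\alpha+1}=\langle\Gamma_\alpha,x\rangle\subseteq W$, and $x$ avoids $Z^\alpha$. By Fact \ref{dim_formula}, $\bigcup_\alpha\Gamma_\alpha$ has dimension $s$.
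\end{proof}

\begin{proof}[Proof of Main Theorem]
Work in the model of Theorem \ref{model}. Suppose that $\Gamma$ is a counterexample to (1), with $G$ as in Notation \ref{lie}. Then $\Gamma\cap B$ has positive dimension, so by Lemma \ref{thin_subset} it has a thin subset which is not narrow. This contradicts Theorem \ref{lie_thin}. In the same way, (2) follows from Lemma \ref{thin_subset} and Theorem \ref{pro_thin}. The assertions under CH are Lemmas \ref{ch_lie} and \ref{ch_pro}.
\end{proof}

\end{document}
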